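# Long-time solution of the mode coupling equations without a scaling ansatz: logarithmic classes in the Fibonacci family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the one-loop mode coupling equations of nonlinear fluctuating hydrodynamics in one dimension, for any number of modes with distinct velocities and no self-coupling. The result is proved at arbitrary coupling strength and uses no scaling ansatz. It confirms the Fibonacci exponents and the Lévy shapes, and it shows that the accepted classification is incomplete. Off-diagonal couplings, so far discarded, can make a nominally diffusive mode logarithmically superdiffusive. We find exactly when this happens and derive the flow equation for the logarithms. The logarithms propagate down the Fibonacci hierarchy, and already for three modes their exponents can vary continuously with the couplings. Golden modes always obey pure power-law scaling.

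## 1. Introduction

In one dimension the correlations of several conserved densities split at long times into peaks, one for each normal mode. Peak $\alpha$ travels with velocity $v_\alpha$ and broadens as $t^{1/z_\alpha}$. Nonlinear fluctuating hydrodynamics attributes the broadening to quadratic couplings $G^\alpha_{\beta\gamma}$, and its standard closure is the set of one-loop mode coupling equations [1,2].

After the two-mode case had been classified [3,4], Popkov, Schadschneider, Schmidt and Schütz treated any number of modes with distinct velocities [5,6]. Besides the self-coupled (KPZ and modified KPZ) modes, they found Gaussian and Lévy peaks whose exponents are the Kepler ratios $F_{i+2}/F_{i+1}=2,\frac32,\frac53,\dots$ of Fibonacci numbers, or the golden mean $\varphi$. In their classification only the diagonal couplings $G^\alpha_{\beta\beta}$ matter. It remains the one in use [7], and it has recently been applied to symmetry-related degenerate modes [8]. The $3/2$-Lévy law has been proved for harmonic chains with noise [9].

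These solutions of the mode coupling equations assume a pure power-law scaling form. They also drop the products $S_\beta S_\gamma$ with $\beta\neq\gamma$ from the memory kernel, since the two peaks separate. Here we solve the equations asymptotically without either step, whenever no mode is self-coupled. This setting contains every Kepler ratio and the golden mean.

The exponents of [6] turn out to be correct, but both steps fail in general, for a simple reason. If $G^\beta_{\gamma\gamma}\ne0$, then $S_\beta$ has a small bump, roughly proportional to $S_\gamma^2$, at the position of peak $\gamma$. The scaling form of $S_\beta$ does not see this bump. It contributes $S_\gamma^3$ to $S_\beta S_\gamma$, and for a diffusive mode $\int S_\gamma^3\,dx\propto1/t$ is not integrable.

Thus the diffusive and $3/2$-Lévy pair of [3,4,6] has the relaxation rates $k^2|\ln |k||^{1/2}$ and $|k|^{3/2}|\ln |k||^{-1/4}$ as soon as $G^1_{12}\neq0$. The general statement is the Theorem in Section 2.5.

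Logarithms caused by *cubic* currents are well known [10] and are set aside explicitly in [6]. The ones found here arise in the purely quadratic equations. Flow equations for marginal couplings also occur in other problems [11,12].

Our proof first treats weak coupling and then reaches all couplings by analytic continuation in the diffusion constants. The use of analyticity and positivity in such a parameter is borrowed from homogenization theory [13].

## 2. Computation of the dynamical structure function

### 2.1 Mode coupling equations

Let $n\ge2$, $D_\alpha>0$ and $g^\alpha_{\beta\gamma}=2(G^\alpha_{\beta\gamma})^2$. With the normalization $\hat S_\alpha(k,0)=1$, the equations of [2,6] are

$$\partial_t\hat S_\alpha=-(iv_\alpha k+D_\alpha k^2)\hat S_\alpha-k^2\sum_{\beta,\gamma}g^\alpha_{\beta\gamma}\int_0^t\!ds\,\hat S_\alpha(k,t-s)\int\!\frac{dq}{2\pi}\,\hat S_\beta(q,s)\hat S_\gamma(q',s).\tag{1}$$

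Throughout, $q'=k-q$. We impose two conditions.

**Condition 1:** Strict hyperbolicity ($v_\beta\ne v_\gamma$ for $\beta\ne\gamma$).

**Condition 2:** No self-coupling ($G^\alpha_{\alpha\alpha}=0$ for all $\alpha$).

As in [6], let $\mathbb I_\alpha=\{\beta:G^\alpha_{\beta\beta}\ne0\}$. The nominally diffusive modes form the set $\mathbb D=\{\alpha:\mathbb I_\alpha=\emptyset\}$.

A stationary correlation function is positive definite in time, so $\hat S_\alpha(k,t)=\int e^{i\nu t}\mu_\alpha(k,d\nu)$ with a probability measure $\mu_\alpha$. We seek solutions of this kind. For the Laplace transform $R_\alpha(k,\lambda)$, equation (1) reads

$$R_\alpha=\frac1{\lambda+iv_\alpha k+k^2Z_\alpha},\qquad Z_\alpha=D_\alpha+\sum_{\beta,\gamma}g^\alpha_{\beta\gamma}I_{\beta\gamma},\tag{2}$$

$$I_{\beta\gamma}(k,\lambda)=I_{\gamma\beta}(k,\lambda)=\int\frac{dq}{2\pi}\int\mu_\beta(q,d\nu)\,R_\gamma(q',\lambda-i\nu).\tag{3}$$

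**Lemma 1.** *Replace each $D_\alpha$ by $\tau D_\alpha$, where $\operatorname{Re}\tau>0$. Then (2)–(3) have a unique positive definite solution, which is the limit of the iteration started at $Z_\alpha=\tau D_\alpha$. For $\operatorname{Re}\lambda>0$, $Z_\alpha$ is holomorphic in $\lambda$ and $\tau$, and $\operatorname{Re}Z_\alpha\ge D_\alpha\operatorname{Re}\tau$.*

*Proof.* Suppose that $Z$ has the last two properties and is bounded on each half-plane $\operatorname{Re}\lambda\ge a>0$. Then $\operatorname{Re}R_\alpha>0$, and $\lambda R_\alpha\to1$ as $\lambda\to+\infty$. Herglotz's theorem therefore supplies the probability measure $\mu_\alpha$. By (3),

$$\operatorname{Re}I_{\beta\gamma}\ge0,\qquad |I_{\beta\gamma}|\le(4D_\gamma\operatorname{Re}\tau\operatorname{Re}\lambda)^{-1/2}.$$

So the next iterate has the same properties.

On $\operatorname{Re}\lambda\ge a$, two inputs satisfy $|R-\tilde R|\le k^2|Z-\tilde Z|/(a+ck^2)^2$. Change one factor in (3) at a time, using the symmetry of (3). This gives $\sup|I-\tilde I|\le Ca^{-1/2}\sup|Z-\tilde Z|$, which is a contraction for large $a$. Vitali's theorem extends the convergence to $\operatorname{Re}\lambda>0$. ∎

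Until Section 2.4 we set $\tau=1$. We shall see that $Z_\alpha$ extends continuously to $\lambda=i\omega$ for $k\ne0$. Define

$$\sigma_\alpha(k)=k^2Z_\alpha(k,-iv_\alpha k),\qquad\Gamma_\alpha=\operatorname{Re}\sigma_\alpha,$$

$$J_\beta(\xi)=\int\frac{dq}{2\pi}\frac1{i\xi+2\Gamma_\beta(q)},\qquad N_\beta(s)=\int\frac{dq}{s+\Gamma_\beta(q)}.$$

### 2.2 Estimates at weak coupling

Let $\varepsilon=\max g^\alpha_{\beta\gamma}$ be small. In this subsection the constants in $\lesssim$ and $\asymp$ do not depend on $\varepsilon$.

We work on $\lambda=i\omega$ and write

$$p=(k,\omega),\qquad \xi_b=\omega+v_bk,\qquad d_b=|\xi_b|+k^2 .$$

The line $\xi_b=0$ is the *shell* of mode $b$. Fix $c_0>0$ such that the cones $\mathcal C_b=\{|\xi_b|\le c_0|k|,\ 0<|k|\le1\}$ are disjoint. Let $\mathcal C_b'$ be the cone with both upper bounds halved. Outside $\mathcal C'_b$ one has $d_b\asymp|p|+k^2$.

A step $(k,\xi_b)\to(k+h,\xi_b+h')$ is measured by

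$$m_b=\left(\frac{|h|}{\min(|k|,1)}+\frac{|h'|}{\min(d_b,1)}\right)^{1/4}.$$

Outside $\mathcal C'_c$ one has $m_c\lesssim m_b$ for all $b$.

We write $f=\mathcal O_b(P)$ if $|f|\lesssim P$ and every step with $m_b\le\frac12$ changes $f$ by $\lesssim Pm_b$. For an arbitrary step $p\to p'$ it follows that

$$|f(p)-f(p')|\lesssim(Pm_b)(p)+(Pm_b)(p').\tag{4}$$

We write $f\in\mathcal V_b$ if $|f|\lesssim\ln(2+1/d_b)$ and (4) holds with $P=1$.

Consider functions $Z_\alpha$ as in Lemma 1 which, for each $k\neq0$, are bounded and continuous up to $\lambda=i\omega$, and which satisfy $Z_\alpha(-p)=\overline{Z_\alpha(p)}$. We call them *admissible* if the following four properties hold.

**(A1)** $|\sigma_\alpha|\le K_0\Gamma_\alpha$ and $|\sigma_\alpha-D_\alpha k^2|\le\eta(k^2+|k|^{3/2})$. Moreover $\frac12\le\Gamma_\alpha/\bar\Gamma_\alpha\le2$ for some nondecreasing $\bar\Gamma_\alpha(|k|)$ with $\bar\Gamma_\alpha/|k|^3$ nonincreasing.

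**(A2)** In $\mathcal C_\alpha$, any step $h'$ at fixed $k$ changes $k^2Z_\alpha$ by at most $\eta\,\Gamma_\alpha^{3/4}|h'|^{1/4}$.

**(A3)** In $\mathcal C_\alpha$, a step $|h|\le|k|/2$ at fixed $\xi_\alpha$ changes $Z_\alpha$ by at most $K_1k^{-2}\Gamma_\alpha|h/k|^{1/4}$.

**(A4)** Outside $\mathcal C_\alpha'$, $Z_\alpha-D_\alpha=\sum_{b\ne\alpha}\mathcal O_b(1+d_b^{-1/2})$, with implied constants at most $\eta$.

The constants will be chosen in the order $K_0,\eta,K_1,\varepsilon$. Below, $C$ is independent of $K_1$, while $C_1$ may depend on it. Neither depends on small $\eta$ or $\varepsilon$.

By (A1),

$$|J_\beta(\xi)|\asymp\operatorname{Re}J_\beta(\xi)\asymp N_\beta(|\xi|),\qquad N_\beta(s)\lesssim s^{-1/2},\qquad N_\beta(s)\gtrsim s^{-1/3}\ \ (s\lesssim1).\tag{5}$$

For the first relation, define $q_*$ by $\bar\Gamma_\beta(q_*)=|\xi|$. All three quantities are comparable to $\int_{q_*}^\infty dq/\bar\Gamma_\beta$, because this integral is at least $q_*/(2|\xi|)$. The constants in this relation are absolute.

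**Cores and tails.** Put $R^0_\alpha=1/(i\xi_\alpha+\sigma_\alpha)$ and

$$Y_\alpha=R_\alpha-R^0_\alpha=R_\alpha R^0_\alpha\,(\sigma_\alpha-k^2Z_\alpha).$$

For small $\eta$, both $|R_\alpha|$ and $|R^0_\alpha|$ are comparable to $1/(|\xi_\alpha|+\Gamma_\alpha)$ in $\mathcal C_\alpha$, and to $1/(|p|+k^2)$ outside $\mathcal C_\alpha'$. Define the majorants

$$P_b=\frac{\Gamma_b^{3/4}}{(|\xi_b|+\Gamma_b)^{7/4}},\qquad T_b=\frac{e^{-|k|}}{d_b^{1/2}(1+d_b/|k|)^{3/2}}.$$

Split $Y_\alpha$ with smooth even cutoffs that equal 1 on $\mathcal C_b'$ and vanish outside $\mathcal C_b$. By (A1)–(A4),

$$Y_\alpha=Y_\alpha^{\rm core}+\sum_{b\ne\alpha}Y_\alpha^b,\qquad Y^{\rm core}_\alpha=\mathcal O_\alpha(P_\alpha),\quad|Y_\alpha^{\rm core}|\le C\eta P_\alpha,\quad Y^b_\alpha=\mathcal O_b(T_b).\tag{6}$$

The part away from all cones has size $(k^2+|k|^{3/2})/(|p|+k^2)^2$. It is included in $Y^{\rm core}_\alpha$ for $|k|\gtrsim1$, and in any one $Y_\alpha^b$ for $|k|\lesssim1$. The constant $K_1$ enters (6) only for steps that change $k$.

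The spectral densities are $\rho_\alpha=\operatorname{Re}R_\alpha/\pi$ and $\rho^0_\alpha=\operatorname{Re}R^0_\alpha/\pi=\mathcal O_\alpha(P_\alpha)$. Using the symmetry of (3) once, with $*$ denoting convolution in $p$, we obtain

$$I_{\beta\gamma}=I^0_{\beta\gamma}+\frac{\rho_\beta*Y_\gamma+\rho^0_\gamma*Y_\beta}{2\pi},\qquad I^0_{\beta\gamma}=\int\frac{dq/2\pi}{i(\omega+v_\beta q+v_\gamma q')+\sigma_\beta(q)+\sigma_\gamma(q')}.\tag{7}$$

Hence $I-I^0$ is a sum of convolutions of *cores* $\mathcal O_b(P_b)$ and *tails* $\mathcal O_b(T_b)$. Let $H_\beta$ be the sum of $I^0_{\beta\beta}$ and the core–core terms of $I_{\beta\beta}$.

**Lemma 2.** *Let $Z$ be admissible.*

*(i) Each $I_{\beta\gamma}-\delta_{\beta\gamma}H_\beta$ is a sum of functions in the classes $\mathcal V_b$. These are bounded, except for convolutions of a core and a tail on the same shell. Such convolutions occur only for $\beta\ne\gamma$.*

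*(ii) $H_\beta=\mathcal O_\beta(N_\beta(s))$, where $s=|\xi_\beta|+\Gamma_\beta(k)$.*

*(iii) In $\mathcal C_\alpha$ with $\alpha\ne\beta$,*

$$|H_\beta-J_\beta(\xi_\beta)|\le(C\eta+C_1|k|^{1/12})N_\beta(|k|).$$

*A step within this cone with $|h|\le|k|/2$ changes $H_\beta$ by at most*

$$(C+C_1|k|^{1/12})N_\beta(|k|)\left(\frac{|h|+|h'|}{|k|}\right)^{1/4}.$$

*Proof.* A step in $p$ can be applied to either factor of a convolution. By (4), it therefore suffices to bound the convolutions of the majorants, with and without a weight $|k|^{-1/4}$ or $d_b^{-1/4}$ on one factor. We call the integrand of the final $q$-integration the *slice*.

Both $Q=P_b$ and $Q=|k|^{-1/8}T_b$, as functions of $(k,\xi_b)$, satisfy

$$\int Q\,d\xi\lesssim1,\qquad Q\lesssim\frac1{|\xi|+k^2},\qquad Q\lesssim\frac{|k|^{9/8}}{|\xi|^{7/4}}\ \ (|k|\lesssim1).\tag{8}$$

For $|k|\lesssim1$, doubling $k$ changes $Q$ by a bounded factor.

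**(a) Same shell, at least one tail.** Write $\xi=\xi_b(p)$ and $d=d_b(p)$. For $0\le a<1$,

$$\int dx\,Q(q,x)\,(|\xi-x|+q'^2)^{-a}\lesssim(|\xi|+q^2+q'^2)^{-a}\asymp(d+q'^2)^{-a}.\tag{9}$$

To see this, use the first bound in (8) where $|\xi-x|+q'^2\ge\frac12(|\xi|+q^2+q'^2)$, and the second bound elsewhere.

The slice is therefore $\lesssim e^{-|q'|}(d+q'^2)^{-1/2}$, and its integral is $\lesssim\ln(2+1/d)$. The two weights, placed on the tail, give $d^{-1/8}\le|k|^{-1/4}$ and $d^{-1/4}$. So the convolution lies in $\mathcal V_b$. For two tails the slice is $\lesssim|q|^{-7/8}e^{-|q'|}$, and the convolution is bounded.

**(b) Different shells $b\ne c$.** Put $\Delta=v_c-v_b$ and $q_0=\xi_c(p)/\Delta$, so that $k-q_0=-\xi_b(p)/\Delta$. The distances $x,y$ of the two factors from their shells satisfy $x+y=\Delta(q_0-q)$. We claim that for $a\in\{0,\frac14\}$,

$$\iint dq\,dx\,|q|^{-a}Q(q,x)Q'(q',y)\lesssim1+d_c(p)^{-a}.\tag{10}$$

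First note that for any $q_1$,

$$\int_{|q|\le1}dq\,|q|^{-a}Q\big(q,\Delta(q_1-q)\big)\lesssim1+|q_1|^{-a}.\tag{11}$$

For $|q-q_1|\le|q_1|/2$ this follows by freezing the first argument of $Q$. Elsewhere $Q\lesssim|q|^{-5/8}$.

Now let $r=|q|+|q'|$. By (8), the unweighted slice is always $\lesssim r^{-2}$. It is $\lesssim r^{-5/8}$ if $r\le1$ and $|q-q_0|\ge r/8$. These two regions contribute $O(1)$ to (10).

In the remaining region, one of the two wave numbers is $\asymp|p|$ throughout. Freeze it, and apply (11) to the other factor. If the frozen wave number is $q$, then $|q|^{-a}\lesssim d_c^{-a}$. If it is $q'$, we obtain $\int dy\,Q'(|p|,y)(1+|\xi_c-y|^{-a})$. Splitting at $|\xi_c-y|=d_c/2$ bounds this by $1+d_c^{-a}$, which proves (10).

Any small step is the sum of a step along shell $b$ and a step along shell $c$. Apply each to the factor on that shell. By (10) and its counterpart with $b$ and $c$ exchanged, the convolution is bounded and its increments are $\lesssim m_b+m_c$. A cutoff splits it into $\mathcal O_b(1)+\mathcal O_c(1)\subset\mathcal V_b+\mathcal V_c$.

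**(c) The term $I^0_{\beta\gamma}$ for $\beta\ne\gamma$.** Take $b=\beta$, $c=\gamma$ and $u=q-q_0$. The integrand is $1/(\Sigma(u)-i\Delta u)$, where $\Sigma(u)=\sigma_\beta(q)+\sigma_\gamma(q')$. Put $\Sigma_0=\operatorname{Re}\Sigma(0)\gtrsim|p|^2$.

By (A1), the denominator is $\asymp|u|+\Sigma_0$ for $|u|\le1$, and $\gtrsim1+q^2$ otherwise. Admissibility also gives

$$|\sigma(q+h)-\sigma(q)|\lesssim|h|^{1/4}\,\Gamma(\ell)(1+\ell^{-1/4}),\qquad\ell=|q|+|h|,\quad|h|\le1.\tag{12}$$

Since $\Gamma(\ell)\lesssim\ell^{3/2}$ for bounded $\ell$, we get $|\Sigma(u)-\Sigma(0)|\lesssim(|u|+\Sigma_0)^{13/12}$ for $|p|,|u|\le1$. Replacing $\Sigma(u)$ by $\Sigma(0)$ thus changes the integrand by $O(|u|^{-11/12})$. After this replacement, the integral over $|u|\le1$ is bounded and tends to $\pi/|\Delta|$ as $p\to0$. Hence $I^0_{\beta\gamma}$ is bounded, and by dominated convergence it has a limit as $p\to0$.

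A small step along shell $\beta$ shifts $q_0$ by some $h$, fixes $k-q_0$, and changes $\Sigma_0$ by a bounded factor. By (12), the increment of $I^0_{\beta\gamma}$ is

$$\lesssim|h|^{1/4}\left(1+\int_{-1}^1du\,\frac{\Sigma_0+|u|^{3/2}}{(\Sigma_0+|u|)^2}\,|q_0+u|^{-1/4}\right)\lesssim|h|^{1/4}(1+d_\gamma^{-1/4}).$$

We conclude as in (b). This proves (i).

**(d) Two cores of mode $\beta$.** Let $\Lambda=|\xi|+\Gamma(q)+\Gamma(q')\gtrsim s+\Gamma(q')$. At each point one of the two factors is at most $2/\Lambda$, so the slice is $\lesssim1/\Lambda$.

Now put the weight $(|y|+q'^2)^{-1/4}$ on the second factor. Where $|y|+\Gamma(q')\ge\Lambda/2$, (9) gives $d^{-1/4}/\Lambda$. Elsewhere the first factor is $\lesssim\Gamma(q)^{1/4}\Lambda^{-5/4}$, and the weighted second factor has integral $\lesssim\Gamma(q')^{-1/4}$. By (A1), the weighted slice is therefore

$$\lesssim d^{-1/4}(1+|k/q'|)^{3/4}/\Lambda .$$

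As $|k|/s\lesssim N_\beta(s)$, its integral is $\lesssim d^{-1/4}N_\beta(s)$.

The weight $|q'|^{-1/4}$ gives $|k|^{-1/4}N_\beta(s)$. For $s\lesssim1$ it also gives $s^{-1/6}N_\beta(s)$, as one sees by splitting the integral at $|q'|=s^{2/3}$.

The integrand of $I^0_{\beta\beta}$ is $\mathcal O_\beta(1/\Lambda)$ as a function of $(q',\xi)$, and its $\xi$-derivative is $O(\Lambda^{-2})$. So $I^0_{\beta\beta}$ obeys the same bounds, which proves (ii).

In $\mathcal C_\alpha$ we have $s\asymp|k|$. A step in $k$ at fixed $\xi_\beta$ thus costs $C_1|h|^{1/4}|k|^{-1/6}N_\beta$, while steps at fixed $k$ do not involve $K_1$. At $k=0$ we have $I^0_{\beta\beta}=J_\beta$, and every other term of $H_\beta$ contains a factor $Y^{\rm core}_\beta$. Taking $h=-k$ completes (iii). ∎

**Lemma 3.** *For suitable $K_0,\eta,K_1$ and all small $\varepsilon$, the solution is admissible.*

*Proof.* The starting point $Z=D$ is admissible. Let $Z$ be admissible, and denote the next iterate by primes. Each slice of (3) is continuous up to $\lambda=i\omega$ and is $\lesssim1/(q^2+q'^2)$. So $Z'$ is bounded and continuous for $k\ne0$.

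By Lemma 2,

$$Z'_\alpha=D_\alpha+\sum_{\beta\in\mathbb I_\alpha}g^\alpha_{\beta\beta}H_\beta+U_\alpha,\qquad U_\alpha\in\varepsilon\sum_b\mathcal V_b .\tag{13}$$

Since $\operatorname{Re}I_{\beta\gamma}\ge0$, we have $\operatorname{Re}U_\alpha\ge-C_1\varepsilon$. Comparing $p$ with $-p$ gives $|\operatorname{Im}U_\alpha|\le C_1\varepsilon$. Because $\alpha\notin\mathbb I_\alpha$, (A4) and the second bound in (A1) hold with $C_1\varepsilon$ in place of $\eta$.

Let $u_\alpha(k)$ be the logarithmic average of the on-shell values of $\operatorname{Re}U_\alpha$ over $[|k|,2|k|]$. Then $|k\,du_\alpha/dk|\le C_1\varepsilon$, and $|U_\alpha-u_\alpha|\le C_1\varepsilon$ on the shell. Set

$$\bar\sigma'_\alpha=k^2\Big(D_\alpha+u_\alpha+\sum_\beta g^\alpha_{\beta\beta}J_\beta\big((v_\beta-v_\alpha)k\big)\Big),\qquad\bar\Gamma'_\alpha=\operatorname{Re}\bar\sigma'_\alpha .$$

The function $\operatorname{Re}J_\beta(\xi)$ decreases in $|\xi|$, while $\xi^2\operatorname{Re}J_\beta(\xi)$ increases. Hence $\bar\Gamma_\alpha'$ has the monotonicity required in (A1).

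By (5), $g^\alpha_{\beta\beta}N_\beta(|k|)\le C\min(\bar\Gamma'_\alpha/k^2,\ \varepsilon|k|^{-1/2})$. Taking a geometric mean gives

$$g^\alpha_{\beta\beta}|k|^{1/12}N_\beta(|k|)\le C\varepsilon^{1/6}\,\bar\Gamma'_\alpha/k^2 .\tag{14}$$

Lemma 2(iii) now yields $|\sigma'_\alpha-\bar\sigma'_\alpha|\le(C\eta+C_1\varepsilon^{1/6})\bar\Gamma'_\alpha$. This also holds for $|k|\ge1$, where $|Z'-D|\le C_1\varepsilon$. Together with (5), it proves (A1) for an absolute $K_0$ and small $\eta,\varepsilon$.

By Lemma 2(iii) and (14), (A3) holds with the constant $C+C_1\varepsilon^{1/6}$. We choose $K_1=2C$.

Finally, a step at fixed $k$ in $\mathcal C_\alpha$ changes $Z'_\alpha$ by at most

$$C_1\sum_\beta g^\alpha_{\beta\beta}N_\beta(|k|)\,|h'/k|^{1/4}+C_1\varepsilon\,|h'/k^2|^{1/4}.\tag{15}$$

Using (14) and $k^2\lesssim\Gamma'_\alpha\lesssim|k|^{3/2}$, we obtain (A2) with the constant $C_1\varepsilon^{1/6}\le\eta$.

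So all iterates are admissible. Their boundary values are locally equicontinuous, and the Arzelà–Ascoli theorem and the Poisson formula carry (A1)–(A4) to the limit. ∎

### 2.3 Asymptotic analysis

Fix a small $\varepsilon$. Constants may now depend on it, unless stated otherwise. We measure the deviation of a line shape from a Lorentzian by

$$e_\alpha(k)=\sup_{|\xi_\alpha|\le c_0|k|}\frac{|k^2Z_\alpha-\sigma_\alpha|}{\Gamma_\alpha^{3/4}(|\xi_\alpha|+\Gamma_\alpha)^{1/4}} .$$

For small $k$ we have $|Y^{\rm core}_\alpha|\le Ce_\alpha P_\alpha$, with $C$ independent of $\varepsilon$. By (15), $e_\alpha\lesssim|k|^{1/8}+(k^2/\Gamma_\alpha)^{3/4}$. Thus $e_\alpha\to0$ whenever $\Gamma_\alpha/k^2\to\infty$.

Call the pair $(\beta,\gamma)$ *marginal* if $\gamma\in\mathbb I_\beta\cap\mathbb D$. There are three cases.

**Case A: $\mathbb I_\alpha\ne\emptyset$.**

By (5) and (13), $\Gamma_\alpha\gtrsim|k|^{5/3}$, so $e_\alpha\to0$.

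This lower bound also restricts the tails. In $\mathcal C_\gamma$, for $\beta\ne\gamma$,

$$Z_\beta=g^\beta_{\gamma\gamma}H_\gamma+O(|k|^{-1/2}),\qquad|R_\beta|\asymp1/|k|,\qquad|H_\gamma|\lesssim\Gamma_\gamma^{-1/2}.\tag{16}$$

Outside $\mathcal C'_\gamma$ we have $T_\gamma\lesssim|k|^{-1/2}$. It follows that

$$|Y_\beta^\gamma|\lesssim|k|^{-5/6}\quad\text{unless }(\beta,\gamma)\text{ is marginal}.\tag{17}$$

**Case B: $\alpha\in\mathbb D$, and $G^\alpha_{\beta\gamma}\ne0$ for some marginal pair.**

Every mode in $\mathbb D$ has $\Gamma\lesssim k^2\ln(1/|k|)$, by (13).

By (A2), $\rho_\gamma\gtrsim1/\Gamma_\gamma$ for $|\xi_\gamma|\le\Gamma_\gamma$ and small wave number. Since $\operatorname{Re}I_{\gamma\gamma}=\frac12\rho_\gamma*\rho_\gamma$, we get $\operatorname{Re}I_{\gamma\gamma}\gtrsim|q|/\Gamma_\gamma(q)$ at wave number $q$ and $|\xi_\gamma|\le c\,\Gamma_\gamma(q)$. By (16), the same lower bound holds there for $\rho_\beta=q^2|R_\beta|^2\operatorname{Re}Z_\beta/\pi$. Hence

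$$\operatorname{Re}I_{\beta\gamma}(p)\gtrsim\int_{C\sqrt{d_\gamma}}^{c}\frac{dq}{q\ln(1/q)}\to\infty\qquad(p\to0).$$

So $\Gamma_\alpha/k^2\to\infty$, and again $e_\alpha\to0$.

**Case C: $\alpha\in\mathbb D$, and $G^\alpha_{\beta\gamma}=0$ for all marginal pairs.**

Let $\bar e=\max_\beta\limsup_{k\to0}e_\beta(k)$, which is finite by (A2). Consider a term $I_{\beta\gamma}$ that enters $Z_\alpha$. As $p\to0$, the part $I^0_{\beta\gamma}$ converges by (c). The parts $|q|\ge a$ of the convolutions in (7) converge by dominated convergence.

The parts $|q|\le a$ that contain a tail are $O(a^{1/8})$, by (a), (b) and (17). The core–core parts are at most $C\max_\beta\sup_{|q|\le2a}e_\beta(q)$ by (10), with $C$ independent of $\varepsilon$.

Letting $a\to0$, we see that the oscillation of $Z_\alpha$ at $p=0$ is at most $C\varepsilon\bar e$. With Cases A and B this gives $\bar e\le C\varepsilon\bar e$, so $\bar e=0$. Consequently $Z_\alpha(p)$ has a finite limit at $p=0$, which is real by symmetry.

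**Reduced equations.** We have obtained, as $k\to0$,

$$e_\alpha(k)\to0\quad\text{for all }\alpha,\qquad\sigma_\alpha(bk)\sim b^2\Gamma_\alpha(k)\quad(\alpha\in\mathbb D,\ b\in\mathbb R\setminus\{0\}).\tag{18}$$

In Case B the second relation holds because $Z_\alpha$ diverges, while its increments between $k$ and $bk$ and its imaginary part stay bounded.

Since $e_\beta\to0$ and $N_\beta\to\infty$, part (d) improves to $H_\beta=I^0_{\beta\beta}+o(N_\beta(s))$ as $p\to0$. Therefore

$$\sigma_\alpha(k)\sim k^2\sum_{\beta\in\mathbb I_\alpha}g^\alpha_{\beta\beta}J_\beta\big((v_\beta-v_\alpha)k\big)\qquad\text{(Case A)}.\tag{19}$$

It remains to evaluate Case B. We use Potter's bounds [14]. If $\Gamma(bk)/\Gamma(k)\to b^z$ for all $b>0$, then the convergence is locally uniform in $b$. Moreover, for any $a>0$ the ratio is $\gtrsim\min(b^{z-a},b^{z+a})$ as long as $k$ and $bk$ are small.

Let $(\beta,\gamma)$ be marginal. By (a), (b) and (17), the only unbounded part of $\operatorname{Re}I_{\beta\gamma}=\frac1{2\pi}\rho_\gamma*\operatorname{Re}R_\beta$ comes from the core of $\rho_\gamma$ and the tail $\operatorname{Re}Y^\gamma_\beta$. We evaluate its slice as $q\to0$ and $d_\gamma(p)/q^2\to0$.

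Put $\mathcal D=\Gamma_\gamma(q)/q^2$, and let $\Gamma_\gamma(q)\,y$ be the distance of the second factor from shell $\gamma$. By (18), the core tends to the Cauchy law $dy/\pi(1+y^2)$, and it is dominated by $C(1+|y|)^{-7/4}$. By (18) and Potter's bounds, $\mathcal D|q|H_\gamma$ is bounded, and

$$\mathcal D|q|\,H_\gamma\to\int\frac{dx}{2\pi}\frac1{iy+x^2+(1-x)^2}=(4+8iy)^{-1/2}.$$

Insert this in (2) and (16). With $\Delta=v_\beta-v_\gamma$, we find that $\mathcal D|q|\operatorname{Re}Y^\gamma_\beta$ is bounded and equals

$$\mathcal D\operatorname{Re}\Big[\pm i\Delta+\frac{g^\beta_{\gamma\gamma}}{\mathcal D}(4+8iy)^{-1/2}\Big]^{-1}+o(1).$$

The inverse of the bracket is bounded and holomorphic in $iy$ on the right half-plane. Its Cauchy average is therefore its value at $iy=1$. So the slice is asymptotic to

$$\frac1{2\pi|q|}\,\frac{w}{w^2+\Delta^2},\qquad w=\frac{g^\beta_{\gamma\gamma}}{\sqrt{12}\,\mathcal D}.$$

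For any fixed $M$, the ranges $|q|\le M\sqrt{d_\gamma}$ and $|q|\ge1/M$ contribute $O(1)$, by (a). On the shell of $\alpha$ we have $\sqrt{d_\gamma}=|k|$ if $\gamma=\alpha$, and $\sqrt{d_\gamma}\asymp|k|^{1/2}$ otherwise.

Introduce $L=\ln(1/|k|)$ and the running diffusion coefficient $\mathcal D_\alpha(L)=\Gamma_\alpha(k)/k^2$. Counting both signs of $q$ and both orders of each pair, we arrive at the flow equation

$$\mathcal D_\alpha(L)\sim\int_0^L\Phi_{\alpha\alpha}(\mathcal D_\alpha(s))\,ds+\sum_{\gamma\in\mathbb D\setminus\{\alpha\}}\int_0^{L/2}\Phi_{\alpha\gamma}(\mathcal D_\gamma(s))\,ds\qquad\text{(Case B)},\tag{20}$$

where

$$\Phi_{\alpha\gamma}(\mathcal D)=\frac4\pi\sum_{\beta\ne\gamma}\frac{(G^\alpha_{\beta\gamma})^2\,w_{\beta\gamma}}{w_{\beta\gamma}^2+(v_\beta-v_\gamma)^2},\qquad w_{\beta\gamma}=\frac{(G^\beta_{\gamma\gamma})^2}{\sqrt3\,\mathcal D}.$$

For large $\mathcal D$ one has $\Phi_{\alpha\gamma}\sim\kappa_{\alpha\gamma}/\mathcal D$, with

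$$\kappa_{\alpha\gamma}=\frac4{\sqrt3\,\pi}\sum_{\beta\ne\gamma}\left(\frac{G^\alpha_{\beta\gamma}G^\beta_{\gamma\gamma}}{v_\beta-v_\gamma}\right)^2.\tag{21}$$

### 2.4 Continuation to arbitrary coupling

Now let $G$ have any size, and restore the parameter $\tau$ of Lemma 1. If $\hat S$ solves (1) with parameters $(\tau D,g)$ and $\tau>0$, then $\hat S(k/\tau,\tau t)$ solves it with $(D,g/\tau)$. So the results of Section 2.3 hold for all real $\tau\ge\tau_0$, if $\tau_0$ is large. We transfer them to $\tau=1$.

The function $\tau\mapsto Z_\alpha(k,\lambda;\tau)$ maps the right half-plane holomorphically into itself. The Harnack and Borel–Carathéodory inequalities give

$$\operatorname{Re}Z_\alpha(\tau)\asymp\operatorname{Re}Z_\alpha(\tau_0),\qquad|Z_\alpha(\tau)-Z_\alpha(\tau_0)|\lesssim\operatorname{Re}Z_\alpha(\tau_0).\tag{22}$$

These hold locally uniformly in $\tau$, and *uniformly in $k$ and $\lambda$*.

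By Vitali's theorem, a locally bounded family of holomorphic functions that converges on $[\tau_0,\infty)$ converges on the whole half-plane. We apply this first to the limit $\lambda\to i\omega$. It shows that $Z_\alpha$ has continuous boundary values for every $\tau$, and that these are holomorphic in $\tau$ and obey (22).

For complex $\tau$, put $\Gamma_\alpha(k)=\frac12(\sigma_\alpha(k)+\sigma_\alpha(-k))$. This is holomorphic and equals $\operatorname{Re}\sigma_\alpha$ for real $\tau$. By (22) and (A1),

$$|\sigma_\alpha(\tau)|\asymp|\Gamma_\alpha(\tau)|\asymp\operatorname{Re}\Gamma_\alpha(\tau)\asymp\Gamma_\alpha(\tau_0).$$

Hence $J_\beta$ and $\Phi_{\alpha\gamma}(\mathcal D_\gamma)$ are holomorphic in $\tau$. They are bounded by constant multiples of the values of $N_\beta$ and $\Phi_{\alpha\gamma}(\mathcal D_\gamma)$ at $\tau_0$.

Now consider the following families of functions of $\tau$:

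- the difference of the two sides of (19), of (20), or of the second relation in (18), divided by the modulus of the left side at $\tau_0$;
- $(k^2Z_\alpha-\sigma_\alpha)/\Gamma_\alpha(\tau_0)$, evaluated at $\xi_\alpha=x\,\Gamma_\alpha(\tau_0)$ with bounded $x$;
- in Case C, $\sigma_\alpha(k)/k^2-\sigma_\alpha(k')/k'^2$.

Each family is holomorphic and locally bounded. Each tends to zero on $[\tau_0,\infty)$ as $k,k'\to0$, and therefore also at $\tau=1$.

So the reduced equations and the limit in Case C hold at every coupling. At every coupling we also have

$$k^2Z_\alpha-\sigma_\alpha=o(\Gamma_\alpha)\quad\text{for }\xi_\alpha=O(\Gamma_\alpha).\tag{23}$$

The bounds (5) and $k^2\lesssim\Gamma_\alpha\lesssim k^2+|k|^{3/2}$ persist by (22).

### 2.5 Classification of universality classes

Let the exponents solve the recursion of [5,6],

$$z_\alpha=2\quad(\alpha\in\mathbb D),\qquad z_\alpha=\min_{\beta\in\mathbb I_\alpha}\Big(1+\frac1{z_\beta}\Big)\quad(\alpha\notin\mathbb D).\tag{24}$$

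The right side is a contraction of $[\frac32,2]^n$ with constant $\frac49$, so the solution is unique. Let $\mathbb I^*_\alpha$ be the set of minimizers. Following minimizers either ends in $\mathbb D$, and then $z_\alpha$ is a Kepler ratio, or never ends, and then $z_\alpha=\varphi$. Put

$$q_\beta(s)=\inf\{q>0:2\Gamma_\beta(q)\ge s\},\qquad c_{\alpha\beta}=\frac{(G^\alpha_{\beta\beta})^2\,|v_\alpha-v_\beta|^{z_\alpha-2}}{z_\beta\cos(\pi/2z_\beta)}.$$

**Theorem.** *Assume Conditions 1 and 2. Let the $D_\alpha>0$ and the remaining couplings be arbitrary. The positive definite solution of (1) has the following properties as $k\to0$.*

*(i) For every mode and every $b>0$,*

$$\sup_{t\ge0}\big|e^{iv_\alpha kt}\hat S_\alpha(k,t)-e^{-\sigma_\alpha(k)t}\big|\to0,\qquad\frac{\Gamma_\alpha(bk)}{\Gamma_\alpha(k)}\to b^{z_\alpha}.$$

*(ii) For $\alpha\in\mathbb D$ the peak is Gaussian, with $\sigma_\alpha\sim k^2\mathcal D_\alpha(L)$. If*

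$$G^\alpha_{\beta\gamma}G^\beta_{\gamma\gamma}=0\quad\text{for all }\beta\text{ and all }\gamma\in\mathbb D,$$

*then $\mathcal D_\alpha$ has a finite positive limit. Otherwise $\mathcal D_\alpha$ diverges and obeys the flow equation (20).*

*(iii) For $\alpha\notin\mathbb D$ the peak has the Lévy form given by*

$$\sigma_\alpha(k)\sim|k|\sum_{\beta\in\mathbb I_\alpha^*}c_{\alpha\beta}\,q_\beta(|k|)\Big[1-i\operatorname{sgn}\big(k(v_\alpha-v_\beta)\big)\tan\frac{\pi z_\alpha}2\Big].\tag{25}$$

*(iv) If $z_\alpha=\varphi$, then $\Gamma_\alpha\sim E_\alpha|k|^\varphi$. The amplitudes are the unique positive solution of $E_\alpha=\sum_{\beta\in\mathbb I^*_\alpha}c_{\alpha\beta}(2E_\beta)^{-1/\varphi}$.*

*Proof.* Part (ii) has been shown above.

In the variable $\xi_\alpha/\Gamma_\alpha$, the difference of the probability densities $\rho_\alpha$ and $\rho_\alpha^0$ tends to zero locally uniformly, by (23). The second density is a Cauchy law with bounded centre, so the difference also tends to zero in $L^1$. Fourier transformation gives the first claim of (i).

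**Exponents.** Let $z^-_\alpha\le z^+_\alpha$ be the lower and upper limits of $\ln\Gamma_\alpha/\ln|k|$. They lie in $[\frac32,2]$, and they equal 2 on $\mathbb D$. For the other modes, (19) and (5) give $\Gamma_\alpha\asymp k^2\sum_{\beta\in\mathbb I_\alpha} N_\beta(|k|)$. Hence

$$z_\alpha^+\le\min_{\beta\in\mathbb I_\alpha}(1+1/z^-_\beta),\qquad z^-_\alpha\ge\min_{\beta\in\mathbb I_\alpha}(1+1/z_\beta^+).$$

The contraction property forces $z^\pm_\alpha=z_\alpha$. In particular, only $\mathbb I_\alpha^*$ contributes to (19).

**Kepler modes.** Suppose that the second claim of (i) holds for all $\beta\in\mathbb I^*_\alpha$. Substitute $q=q_\beta(|k|)x$ in $J_\beta$, and use Potter's bounds together with

$$\int\frac{dx}{2\pi}\frac1{\zeta+|x|^z}=\frac{\zeta^{1/z-1}}{z\sin(\pi/z)}.$$

This turns (19) into (25), which in turn gives the second claim of (i) for $\alpha$. Induction from $\mathbb D$ covers all Kepler modes.

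**Golden modes.** Here the induction has no starting point, and we use a contraction instead. Call $xf'(x)/f(x)$ the *index* of a function $f$.

Let $\mathcal T$ be the map on the golden rates given by the real part of the right side of (19), restricted to $\mathbb I^*_\alpha$. It preserves asymptotic equivalence at $k=0$, so $\mathcal T^j\Gamma\sim\Gamma$ for every $j$. It suffices to show that the indices of $\mathcal T^j\Gamma$ tend to $\varphi$ uniformly as $j\to\infty$.

For $j\ge1$ these functions are smooth and increasing, with index at most 2. Let $q(s)$ be the inverse of one of the functions $2(\mathcal T^j\Gamma)_\beta$. Then $q(s)/\sqrt s$ is nondecreasing. The next iterate is a positive combination of terms $|k|\,\psi(|v_\alpha-v_\beta||k|)$, where integration by parts gives

$$\psi(\xi):=\pi\xi\operatorname{Re}J(\xi)=\int_0^\infty q(\xi x)\mathcal K(x)\,dx,\qquad\mathcal K(x)=\frac{x^2-1}{(1+x^2)^2}.$$

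The function $q$ is a positive mixture of the functions $\sqrt s\,\mathbf 1_{s>s_0}$. For each of these, $\psi=\sqrt\xi\,B(y)$ with $y=s_0/\xi$ and $B(y)=\int_y^\infty\sqrt x\,\mathcal K\,dx>0$. Its index is

$$\tfrac12+y^{3/2}\mathcal K(y)/B(y).$$

The second term is nonnegative for $y\ge1$. For $y\le1$ we have $y^{3/2}\mathcal K\ge-\frac14$ and $B(y)\ge B(0)=\pi/\sqrt8>1$. So every $\psi$ has index at least $\frac14$.

Suppose now that the indices of all the functions $q$ lie in one interval of length $l$. The difference $q(\xi x)-q(\xi)\sqrt x$ has the sign of $\mathcal K(x)$, so $\psi(\xi)\ge B(0)q(\xi)$. The negative part of the integral for $\psi$ is at most $q(\xi)/2$ in modulus. Differentiating under the integral, we find that the indices of all $\psi$ lie in an interval $[i_-,i_+]$ of length at most $(1+\sqrt8/\pi)\,l$.

We may take $i_-\ge\frac14$. Also $i_+\ge\varphi-1$, since $\ln\Gamma_\alpha/\ln|k|\to\varphi$. The next inverses have indices in $[1/(1+i_+),1/(1+i_-)]$, an interval of length at most

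$$\frac{1+\sqrt8/\pi}{\frac54\,\varphi}\;l<0.95\,l .$$

The intervals therefore shrink to a point, which must be $1/\varphi$. This completes (i), and (25) follows as for the Kepler modes.

**Golden amplitudes.** The equation for $\ln E_\alpha$ is a contraction with constant $1/\varphi$, so it has a unique solution. Put $\chi_\alpha=\ln(\Gamma_\alpha/E_\alpha|k|^\varphi)$. Then (25) gives

$$|\chi_\alpha(k)|\le\varphi^{-1}\max_{\beta\in\mathbb I^*_\alpha}|\chi_\beta(q_\beta(|k|))|+o(1),$$

where $|k|<q_\beta(|k|)\to0$. Taking suprema over $[|k|,k_0]$ shows that $\chi$ is bounded. Taking upper limits then shows that $\chi\to0$. ∎

## 3. Examples

Formula (25) determines how logarithms are inherited:

$$\Gamma_\beta\asymp|k|^{z_\beta}L^{\theta}\ \text{ for all }\beta\in\mathbb I^*_\alpha\quad\Longrightarrow\quad\Gamma_\alpha\asymp|k|^{z_\alpha}L^{-\theta/z_\beta}.\tag{26}$$

Below, $X_\alpha(L)$ denotes the right side of (20).

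### 3.1 Example 1: Two modes with $G^1_{22}=0$, $G^2_{11}\ne0$

This is the first example of [6]. For $G^1_{12}=0$ the Theorem proves the result given there. Now let $G^1_{12}\ne0$.

**Mode 1** is in Case B. From $X_1'\sim\kappa_{11}/X_1$ we obtain

$$\sigma_1\sim k^2\sqrt{2\kappa_{11}L},\qquad\kappa_{11}=\frac4{\sqrt3\,\pi}\left(\frac{G^1_{12}G^2_{11}}{v_2-v_1}\right)^2.$$

The width of the peak grows as $t^{1/2}(\ln t)^{1/4}$.

**Mode 2** is in Case A. Since $\ln(1/q_1(|k|))\sim L/2$, (25) gives

$$\sigma_2\sim\frac{(G^2_{11})^2}{2\sqrt{|v_2-v_1|}}\,\frac{|k|^{3/2}}{(\kappa_{11}L)^{1/4}}\,\big[1+i\operatorname{sgn}(k(v_2-v_1))\big].$$

The width grows as $t^{2/3}(\ln t)^{-1/6}$. Neither mode has a non-trivial limit under a pure power-law rescaling.

### 3.2 Example 2: Totally symmetric couplings

Totally symmetric $G$ is the case in which the underlying Burgers system preserves white noise [2,3].

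Suppose that $\gamma\in\mathbb D$ drives some mode $\beta$. Then $G^\gamma_{\beta\gamma}=G^\beta_{\gamma\gamma}\ne0$, so $\kappa_{\gamma\gamma}>0$. Hence $X_\gamma'\gtrsim1/X_\gamma$, and $\mathcal D_\gamma\gtrsim\sqrt L$. Only such driving modes enter the right side of (20), so also $\mathcal D_\gamma\lesssim\sqrt L$.

By (26), every mode with $z=F_{i+2}/F_{i+1}$ and $i\ge2$ has

$$\Gamma\asymp|k|^{F_{i+2}/F_{i+1}}\,L^{(-1)^{i-1}/(2F_{i+1})}.$$

The powers of $L$ are $-\frac14,\frac16,-\frac1{10},\frac1{16},\dots$. For symmetric couplings obeying Condition 2, the golden modes are thus the only Lévy modes with pure scaling.

### 3.3 Example 3: Continuously varying exponents

Take three modes whose only non-zero couplings are $G^3_{11}$, $G^3_{22}$, $G^1_{23}$ and $G^2_{13}$. Modes 1 and 2 are in Case B, and

$$X_1'(L)=\frac{\kappa_{12}+o(1)}{2X_2(L/2)},\qquad X_2'(L)=\frac{\kappa_{21}+o(1)}{2X_1(L/2)}.\tag{27}$$

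Let $\theta\in(0,1)$ be the unique solution of

$$2^{2\theta-1}\frac{\theta}{1-\theta}=\frac{\kappa_{12}}{\kappa_{21}}.$$

We claim that

$$\Gamma_1=k^2L^{\theta+o(1)},\qquad\Gamma_2=k^2L^{1-\theta+o(1)},\qquad\Gamma_3=|k|^{3/2}L^{-\frac12\min(\theta,1-\theta)+o(1)}.$$

*Proof.* For $\theta<\theta'<1$ there is a number $c$ with

$$\frac{\kappa_{12}2^{-\theta'}}{\theta'}<c<\frac{\kappa_{21}2^{\theta'-1}}{1-\theta'}.$$

Fix a large $L_0$. Choose $A$ so large that $X_1<AL^{\theta'}$ and $X_2>(c/A)L^{1-\theta'}$ on $[L_0/2,L_0]$. By (27), as long as these inequalities hold at $L/2$, the corresponding inequalities between the derivatives hold at $L$. So they persist for all $L\ge L_0$. Exchanging modes 1 and 2 gives the opposite bounds, and (25) gives $\Gamma_3$. ∎

By (21), every $\theta\in(0,1)$ occurs, for a single pattern of non-zero couplings.

## 4. Conclusions

For strictly hyperbolic systems without self-coupling, we have derived the long-time solution of the one-loop equations from the equations themselves, at any coupling strength. The Fibonacci exponents, the stable shapes and the golden amplitudes of [6] are thereby proved.

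The diagonal couplings do not, however, determine the scaling. A nominally diffusive mode $\alpha$ is truly diffusive exactly when $G^\alpha_{\beta\gamma}G^\beta_{\gamma\gamma}=0$ for all $\beta$ and all nominally diffusive $\gamma$. Otherwise it follows the flow (20), and its logarithms pass to the Lévy modes that it controls. Once these logarithms are resolved, the discrete list of classes becomes a continuum.

Two limitations remain. Self-coupled modes are not covered, because their memory term cannot be treated as a small correction to a Lorentzian line. Also, the Theorem concerns equation (1). In a microscopic model, cubic currents and vertex corrections can contribute at the same order as the marginal terms found here, so the coefficients (21) need not carry over unchanged.
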